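\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\bott}{{\mathfrak b}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Edge-following states from three permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
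Thiang proved that the edge states of a Chern insulator fill the bulk gap and carry a quantised current around an imperfect corner. We give a short proof. An operator which travels along the edge is a product of three local permutations of finite order, and this fact replaces the computation of the $K$-theory of the corner algebras. The proof does not assume the half-plane bulk-boundary correspondence, and it is the same for all slopes and for convex and concave corners.
\end{abstract}

\section{Introduction}

{\bf Physical motivation.} A Chern insulator is a two-dimensional crystal with an energy gap, whose occupied bands have Chern number $k\neq0$ \cite{Haldane}. When the crystal is cut, the gap fills with states which run along the cut in one direction. For a straight cut this is the bulk-boundary correspondence \cite{KRS,EG,PSB}. Real samples have corners and defects, and much of the interest of these states lies in their ability to go around them.

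\medskip\noindent
{\bf Main result.} Thiang \cite{Thiang} established this ability for lattice models on a quarter-plane with faces of rational slope and arbitrary imperfections in a bounded region. His result has three parts.
\begin{enumerate}
\item The $K$-theory exponential map sends the class of the Fermi projection to $k[w]$, where $w$ is an explicit \emph{edge-travelling operator} (Theorem \ref{thm:exp}).
\item If $k\ne0$, the spectrum of the truncated Hamiltonian covers the bulk gap, whatever boundary term is added (Theorem \ref{thm:gap}).
\item A current of $k$ units arrives along one face and leaves along the other (Theorem \ref{thm:current}).
\end{enumerate}
We prove all three for corners of any angle and slope, whose faces may be rough along their whole length. For the corners of \cite{Thiang} we also recover the full six-term exact sequence (Theorem \ref{thm:LES}).

The idea is to put a square tile on each site and to permute the sides of the tiles. Going around a tile has order four. So does going around an interior vertex, and crossing to the neighbouring tile has order two. A product of these three permutations does nothing in the bulk and moves one step along the edge; we take it as $w$. Unitaries of finite order are trivial in $K_1$, so by exactness $[w]$ is the exponential of a bulk class. That class must have Chern number $\pm1$, because $w$ carries exactly one state across a cut. This proves (1), from which (2) is immediate and (3) follows by a trace computation.

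\medskip\noindent
{\bf Mathematical approach and previous work.} We keep the framework of \cite{Thiang}, which goes back to Kellendonk, Richter and Schulz-Baldes \cite{KRS}. The proof in \cite{Thiang} also rests on the vanishing of $[w]$ in $K_1$ of the corner algebra. There it is obtained by computing that group: by the K\"unneth theorem for the standard quadrant, by Cuntz's work on semigroup algebras \cite{Cuntz} for rational slopes, and by further comparisons for imperfect boundaries.

Later proofs reach more general boundaries. Ludewig and Thiang \cite{LT} reduce to a half-plane by cobordism invariance in Roe algebras. The shortest route we know of, surveyed in \cite{Ludewig}, uses the vanishing of the $K$-theory of Roe algebras of flasque spaces. It needs the separate result that the Chern number is the class of the Fermi projection in the Roe algebra of the plane \cite{EM}. Drouot and Zhu \cite{DZ} equate the edge current with a Kubo formula and then deform the sets in that formula; see \cite{DSZ,Drouot} for developments. Martinian and Stoiber \cite{MS} use $KK$-theory. These works allow non-periodic bulk Hamiltonians, which neither \cite{Thiang} nor we consider. Our argument needs no Roe algebra, Kubo formula or reference computation on a half-plane, and no $K$-group other than that of the torus.

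The permutations themselves are old. They are the vertex, edge and face permutations of a combinatorial map \cite{LZ}. In physics, local cycles which leave a shift on the boundary appear in the Chalker--Coddington network \cite{CC} and in the periodically driven model of Rudner, Lindner, Berg and Levin \cite{RLBL}, which suggested our construction. Sadel and Schulz-Baldes \cite{SSB} derive the correspondence for driven systems from the static one. Our contribution is to go the other way: one such model determines the exponential map for every static Chern insulator and every corner. The index which detects $w$ is Kitaev's flow \cite[Appendix C]{Kitaev}, a form of Roe's partition index \cite{Roe}, used for edge states in \cite{LT}. Its conversion into a current follows \cite{KRS,EG}.

\medskip\noindent
{\bf Outline.} Section \ref{sec:recap} sets up the algebras and the flow. Section \ref{sec:three} contains the main argument, and Section \ref{sec:rational} computes the remaining $K$-groups, which the other proofs do not use. Section \ref{sec:states} deduces gap filling and quantisation. Section \ref{sec:further} treats other shapes and magnetic fields.

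\section{Recap: Chern insulators in corner geometry}\label{sec:recap}

\subsection{Bulk Hamiltonians}

The translations $U_\gamma|x\rangle=|x+\gamma\rangle$ of $\ell^2(\ZZ^2)$ generate $C^*_r(\ZZ^2)\cong C(\TT^2)$. Fix a self-adjoint $H\in M_N(C^*_r(\ZZ^2))$ with no spectrum in an interval $(b,c)$. Let $\varphi$ be a smooth real function equal to $1$ on $(-\infty,b]$ and to $0$ on $[c,\infty)$. The Fermi projection is $P_-=\varphi(H)$.

We use two textbook facts from $K$-theory \cite{RLL,WO}. The first is that
\[
K_0(C^*_r(\ZZ^2))=\ZZ[1]\oplus\ZZ[\bott],\qquad K_1(C^*_r(\ZZ^2))=\{[U_\gamma]:\gamma\in\ZZ^2\}\cong\ZZ^2,
\]
where $\bott$ is the Bott projection. The Chern number $k$ is the coefficient of $[\bott]$ in $[P_-]$. Its sign depends on an orientation of $\TT^2$, which we fix in Theorem \ref{thm:exp}.

The second is that an ideal $I$ in a unital $C^*$-algebra $A$ has a natural six-term exact sequence. Its connecting maps are
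\[
\Exp[P]=[\exp(-2\pi\im \hat P)]\in K_1(I),\qquad \Ind[U]=[1-V^*V]-[1-VV^*]\in K_0(I).
\]
Here $\hat P$ is any self-adjoint lift of a projection $P$ over $A/I$, and $V$ is a partial isometry lifting a unitary $U$, when one exists. In particular $\Exp[1]=0$.

\subsection{Toeplitz extension for a bumpy corner}

\begin{definition}
Let $F_1,F_2$ be rays from the origin of $\RR^2$, and let $C$ be the closed sector swept out anticlockwise from $F_1$ to $F_2$, of angle in $(0,2\pi)$. Write $d(x)$ for the distance from $x$ to $F_1\cup F_2$. A \emph{bumpy corner} is a set $S\subset\ZZ^2$ which agrees with $C\cap\ZZ^2$ on $\{d>R\}$, for some $R$.
\end{definition}

Write $\hat A$ for the compression of an operator $A$ to $\ell^2(S)$, and put $V_\gamma=\hat U_\gamma$. Let $C^*_r(S)$ be the $C^*$-algebra generated by the $V_\gamma$, $\gamma\in\ZZ^2$. It contains $D_\gamma=V_\gamma^*V_\gamma$, the projection onto the sites $x\in S$ with $x+\gamma\in S$.

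\begin{lemma}\label{lem:SES}
There is an exact sequence
\begin{equation}\label{eqn:SES}
0\to\cI\to C^*_r(S)\xrightarrow{\ \pi\ }C^*_r(\ZZ^2)\to0,\qquad \pi(\hat A)=A,
\end{equation}
in which $\cI$ is the closed span of the differences $V_{\gamma_1}\cdots V_{\gamma_n}-V_{\gamma_1+\dots+\gamma_n}$.
\end{lemma}

\begin{proof}
A word $V_{\gamma_1}\cdots V_{\gamma_n}$ acts as $U_{\gamma_1+\dots+\gamma_n}$ on sites of $S$ where $d$ is large. Choose $x_m\in S$ with $d(x_m)\to\infty$, and extend operators by zero to $\ell^2(\ZZ^2)$. The strong limit $\pi(B)=\lim_m U_{x_m}^*BU_{x_m}$ exists for words, hence for all $B\in C^*_r(S)$, and defines a $*$-homomorphism with $\pi(\hat A)=A$. The continuous linear map $B\mapsto B-\widehat{\pi(B)}$ has image $\ker\pi$ and sends words to the stated differences.
\end{proof}

\subsection{Flow across a cut}

Let $\Lambda$ be the line bisecting $C$. Let $\Pi$ project onto the sites on the closed side of $\Lambda$ containing $F_1$, and put $\Pi^\perp=1-\Pi$. Since $\Lambda$ meets $F_1\cup F_2$ only at the origin, there is a constant $K$ with
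\begin{equation}\label{eqn:transverse}
|y|\le K\bigl(|x-y|+d(y)\bigr)\quad\text{for $x,y$ on opposite sides of $\Lambda$.}
\end{equation}
The matrix entries $a_{xy}$ of a difference in Lemma \ref{lem:SES} vanish for large $|x-y|+d(y)$, so its commutator with $\Pi$ has finite rank. Thus $\Pi$ commutes with $\cI$ modulo compacts. For a unitary $u\in1+M_n(\cI)$, the operator $\Pi u\Pi$ is therefore Fredholm on the range of $\Pi$, and we get a homomorphism, the \emph{flow},
\[
\Fl:K_1(\cI)\to\ZZ,\qquad \Fl[u]=-\operatorname{index}(\Pi u\Pi).
\]
If $[\Pi,u]$ is trace class, the formula $\operatorname{index}T=\Tr(1-T^*T)-\Tr(1-TT^*)$ gives
\begin{equation}\label{eqn:flow}
\Fl[u]=\|\Pi u\Pi^\perp\|_{\rm HS}^2-\|\Pi^\perp u\Pi\|_{\rm HS}^2=\Tr(u^*[\Pi,u]).
\end{equation}
For a permutation of basis vectors, this is the net number of them carried to the side of $F_1$.

\section{$K$-theory of the edge-travelling operator}

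\subsection{Three permutations}\label{sec:three}

Centre a unit square \emph{tile} on each site of $S$, and call the union of the tiles the \emph{material}. Orient the sides of each tile anticlockwise and call them \emph{arrows}. A side shared by two tiles gives two opposite arrows. The other arrows are \emph{boundary arrows}, and have the material on their left. A vertex is \emph{interior} if all four tiles around it are present.

The arrows form a basis of $\ell^2(S)\otimes\CC^4$, in which $|x\rangle\otimes|\epsilon\rangle$ is the side of the tile at $x$ with outward normal $\epsilon\in\{(\pm1,0),(0,\pm1)\}$. Writing $\epsilon'$ for the anticlockwise quarter-turn of $\epsilon$, define elements of $M_4(C^*_r(S))$ by
\begin{equation}\label{eqn:rsp}
\begin{aligned}
r&=\textstyle\sum_\epsilon 1\otimes|\epsilon'\rangle\langle\epsilon|,\\
s&=\textstyle\sum_\epsilon \bigl(V_\epsilon\otimes|{-\epsilon}\rangle\langle\epsilon|+(1-D_\epsilon)\otimes|\epsilon\rangle\langle\epsilon|\bigr),\\
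p&=\textstyle\sum_\epsilon D_\epsilon D_{-\epsilon'}D_{\epsilon-\epsilon'}\otimes|\epsilon\rangle\langle\epsilon|.
\end{aligned}
\end{equation}
Thus $r$ advances each arrow around its tile, $s$ swaps opposite arrows and fixes boundary arrows, and $p$ projects onto the arrows whose tail is an interior vertex. The product $rs$ acts as follows (Fig.\ \ref{fig:rs}).
\begin{itemize}
\item An arrow on a shared side keeps its tail and pivots clockwise by a right angle.
\item A boundary arrow is sent to an arrow whose tail is the old head.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.1]
\filldraw[fill=gray!15] (0,0) rectangle (1,1);
\filldraw[fill=gray!15] (1,0) rectangle (2,1);
\draw[->,thick] (0.92,0.15)--(0.92,0.85);
\node[left] at (0.92,0.6) {$\alpha$};
\draw[->,dashed] (1.08,0.85)--(1.08,0.15);
\node[right] at (1.08,0.6) {$s\alpha$};
\draw[->,thick] (1.15,0.08)--(1.85,0.08);
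\node[above] at (1.55,0.08) {$rs\alpha$};
\fill (1,0) circle (0.035);
\filldraw[fill=gray!15] (3,0) rectangle (4,1);
\draw[line width=2pt] (4,0)--(4,1);
\draw[->,thick] (3.9,0.15)--(3.9,0.85);
\node[left] at (3.9,0.35) {$\alpha=s\alpha$};
\draw[->,thick] (3.85,0.92)--(3.15,0.92);
\node[below] at (3.45,0.92) {$rs\alpha$};
\fill (4,0) circle (0.035);
\fill (4,1) circle (0.035);
\end{tikzpicture}
\caption{The action of $rs$ on an arrow $\alpha$, with the tails of $\alpha$ and $rs\alpha$ marked. (L) On a shared side the tail stays put. (R) On the boundary it moves one step.}\label{fig:rs}
\end{figure}

In particular $rs$ cycles the four arrows leaving each interior vertex, so it commutes with $p$. We split it into a bulk part and an edge part,
\begin{equation}\label{eqn:tw}
t=rs\,p+(1-p),\qquad w=p+rs\,(1-p).
\end{equation}
The permutation $w$ is our \emph{edge-travelling operator}. By construction,
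\begin{equation}\label{eqn:key}
\boxed{\,w=r\,s\,t^{-1},\qquad r^4=s^2=t^4=1.\,}
\end{equation}

\begin{lemma}\label{lem:trivial}
The unitary $w$ lies in $1+M_4(\cI)$, and its class in $K_1(C^*_r(S))$ is zero.
\end{lemma}

\begin{proof}
Since $\pi(D_\gamma)=1$, we have $\pi(p)=1$ and so $\pi(w)=1$. A unitary with finite spectrum has a logarithm and is trivial in $K_1$. Now apply Eq.\ \eqref{eqn:key}.
\end{proof}

\begin{lemma}\label{lem:flow}
$\Fl[w]=1$.
\end{lemma}

\begin{proof}
Take a line $\Lambda'$ parallel to $\Lambda$ which misses all vertices. Assign each arrow to the side of $\Lambda'$ containing its tail, instead of the side of $\Lambda$ containing its site. The function $d$ is bounded on the arrows moved by $w$, so only finitely many of them are reassigned. This does not change the net number that $w$ carries across.

Now $w$ moves a tail only along a boundary arrow, and does so once for each boundary arrow. Hence $\Fl[w]$ is the signed number of boundary arrows crossing $\Lambda'$. Walk along $\Lambda'$ from far outside $C$ to deep inside it, so that the side of $F_1$ is on the right. Wherever we enter the material a boundary arrow crosses from left to right, and wherever we leave it one crosses from right to left. We enter once more often than we leave.
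\end{proof}

\begin{theorem}\label{thm:exp}
There is an orientation of $\TT^2$ such that, for every bumpy corner, the exponential map of Eq.\ \eqref{eqn:SES} satisfies
\[
\Exp[\bott]=[w],\qquad\text{and hence}\qquad \Exp[P_-]=k[w].
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:trivial} and exactness, $[w]$ is in the image of $\Exp$. So $[w]=n\Exp[\bott]$ for an integer $n$. Taking flows gives $1=n\Fl(\Exp[\bott])$, whence $n=\pm1$.

To see that the sign is the same for any two corners $S$ and $S'$, run the first step on both at once. The algebra generated by the $V_\gamma\oplus V'_\gamma$ maps onto $C^*_r(\ZZ^2)$, by applying $\pi$ to either summand. Eqs.\ \eqref{eqn:rsp}--\eqref{eqn:key} hold over it, so $[w\oplus w']=n\Exp[\bott]$ for some $n$. By naturality this one $n$ serves for both $S$ and $S'$. Choose the orientation which makes $n=1$.
\end{proof}

This is the orientation used in \cite{Thiang}: on the right half-plane, $\Exp[\bott]$ travels downwards.

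\subsection{Six-term sequence for rational slopes}\label{sec:rational}

In this subsection only, we restrict to the quarter-planes of \cite{Thiang}. The angle of $C$ is less than $\pi$, each $F_j$ is spanned by a primitive vector $a_j\in\ZZ^2$, and $S$ differs from $C\cap\ZZ^2$ in finitely many sites. Put
\[
\ell_1(x)=\det(a_1,x),\qquad \ell_2(x)=\det(x,a_2),\qquad Mx=(\ell_2(x),\ell_1(x)).
\]
Each $\ell_j$ maps $\ZZ^2$ onto $\ZZ$, the integer matrix $M$ has positive determinant, and $C=\{\ell_1\ge0,\ \ell_2\ge0\}$. Let $P_{j,m}$ project onto the \emph{row} $\{x\in S:\ell_j(x)=m\}$. Up to finite rank, $P_{1,0}$ and $P_{2,0}$ are the face projections of \cite{Thiang}. The next lemma is the description of $\cI$ found in \cite{Cuntz,Thiang}, with a direct proof.

\begin{lemma}\label{lem:ideal}
The ideal $\cI$ contains the compacts $\cK$ and all $P_{j,m}$, and $\cI/\cK$ is the direct sum of two copies of $\cK\otimes C(\TT)$. In the $j$-th copy, $P_{j,m}$ becomes $|m\rangle\langle m|\otimes1$ for $m\ge0$, and $V_{a_j}P_{j,0}$ becomes $|0\rangle\langle0|\otimes z$.
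\end{lemma}

\begin{proof}
Choose $\gamma$ with $\ell_1(\gamma)=-m-1$, and add a multiple of $a_1$ to make $\ell_2(\gamma)$ very large. For $x\in S$ we then have $x+\gamma\in S$ exactly when $\ell_1(x)>m$. So $1-D_\gamma\in\cI$ projects onto $\{x\in S:\ell_1(x)\le m\}$. Taking differences gives $P_{1,m}\in\cI$, and likewise $P_{2,m}\in\cI$. As $M$ is injective, $V_{y-x}P_{1,\ell_1(x)}P_{2,\ell_2(x)}=|y\rangle\langle x|$ for $x,y\in S$. Hence $\cK\subset\cI$.

Now work modulo $\cK$. Far from the origin, whether a given word annihilates a site near $F_j$ depends only on the row of that site. By Lemma \ref{lem:SES}, $\cI/\cK$ is therefore the closed span of the $V_\gamma P_{j,m}$ with $m\ge0$ and $m+\ell_j(\gamma)\ge0$. Those with different $j$ multiply to zero. Fix $j$ and choose $v$ with $\ell_j(v)=1$. The $E_{m'm}=V_{(m'-m)v}P_{j,m}$, for $m,m'\ge0$, are matrix units. The element $z=V_{a_j}P_{j,0}$ is unitary in the corner cut out by $E_{00}$, and has spectrum $\TT$ because it is the image of a unilateral shift. Finally, $V_\gamma P_{j,m}=E_{m'0}z^nE_{0m}$ for $\gamma=(m'-m)v+na_j$.
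\end{proof}

\begin{theorem}\label{thm:LES}
For these quarter-planes $\Fl$ is an isomorphism, and the six-term sequence of Eq.\ \eqref{eqn:SES} is given by
\[
\begin{array}{lll}
K_1(\cI)=\ZZ[w], & K_1(C^*_r(S))=0, & \Exp[\bott]=[w],\\[3pt]
K_0(\cI)=\ZZ[P_{2,0}]\oplus\ZZ[P_{1,0}],\ & K_0(C^*_r(S))\cong\ZZ[1]\oplus\operatorname{coker}M,\ & \Ind=-M.
\end{array}
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:ideal}, the six-term sequence of $\cK\subset\cI$ reads
\[
0\to K_1(\cI)\to\ZZ^2\to\ZZ\to K_0(\cI)\to\ZZ[P_{2,0}]\oplus\ZZ[P_{1,0}]\to0.
\]
The map $\ZZ^2\to\ZZ$ is onto, since a unilateral shift has index $-1$. This gives $K_0(\cI)$ and shows $K_1(\cI)\cong\ZZ$. As $\Fl[w]=1$, the flow is an isomorphism and $[w]$ is a generator. Counting rows,
\[
\Ind[U_\gamma]=[1-D_\gamma]-[1-D_{-\gamma}]=-\ell_2(\gamma)[P_{2,0}]-\ell_1(\gamma)[P_{1,0}].
\]
So $\Ind$ is injective. By Theorem \ref{thm:exp}, $\Exp$ is onto with kernel $\ZZ[1]$. Exactness gives the two middle groups.
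\end{proof}

\begin{remark}
The edge-travelling operator of \cite{Thiang} is the shift along a path of distinct sites which arrives along $F_2$ in steps $-a_2$ and leaves along $F_1$ in steps $a_1$, extended by the identity. It lies in $1+\cI$ by Lemma \ref{lem:ideal} and has flow $1$. Its class is therefore our $[w]$.

The sequence is also compared there with that of $\NN^2$, when $S=C\cap\ZZ^2$. The cosets of $\ZZ a_1+\ZZ a_2$ split $S$ into copies of $\NN^2$, giving an embedding $\kappa:C^*_r(\NN^2)\to C^*_r(S)$. On the bulk algebra $\kappa$ is induced by the matrix $M^\perp=(a_1\ a_2)$, which acts as $M^\perp$ on $K_1$ and multiplies Chern numbers by $\det M$. Both connecting maps are onto for $\NN^2$, and $MM^\perp=(\det M)\mathbf 1$. By naturality, $\kappa$ acts as $\det M$ on both $K$-groups of the ideal. This recovers the comparison diagram too, noting that \cite{Thiang} absorbs the minus sign into $\Ind$.
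\end{remark}

\section{Cornering states}\label{sec:states}

Let $S$ be any bumpy corner, and let $h=\hat H+\tilde H$ with a self-adjoint boundary term $\tilde H\in M_N(\cI)$. Then $\varphi(h)$ is a lift of $P_-$. By Theorem \ref{thm:exp} and Lemma \ref{lem:flow},
\begin{equation}\label{eqn:u}
u=\exp(-2\pi\im\varphi(h))\qquad\text{satisfies}\qquad [u]=k[w],\quad \Fl[u]=k.
\end{equation}

\subsection{Gap filling}

\begin{theorem}\label{thm:gap}
If $k\neq0$, the spectrum of $h$ contains $(b,c)$.
\end{theorem}

\begin{proof}
Otherwise some open subinterval of $(b,c)$ misses the spectrum. Let $\varphi$ drop from $1$ to $0$ inside it. Then $u=1$, contradicting Eq.\ \eqref{eqn:u}.
\end{proof}

\subsection{Quantised currents}

It remains to read $\Fl[u]$ as a current. For the traces to exist we need the usual decay conditions. Put $\rho(x,y)=1+|x-y|+d(y)$, and call an operator $a$ \emph{localised} if $\|a_{xy}\|=O(\rho^{-\infty})$, meaning $O(\rho^{-m})$ for every $m$. In this subsection we assume that $\tilde H$ is localised and that $\|H_{xy}\|=O(|x-y|^{-\infty})$.

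\begin{lemma}\label{lem:decay}
If $f$ is smooth and vanishes on the spectrum of $H$, then $f(h)$ is localised.
\end{lemma}

\begin{proof}
Delete from $H$ and $\tilde H$ the entries with $|x-y|>n$, and from $\tilde H$ also those with $\max(d(x),d(y))>n$. By the Schur test, the resulting self-adjoint $H_n$ and $h_n$ are within $O(n^{-\infty})$ of $H$ and $h$ in norm. We may take $f$ compactly supported, and then $\|f(A)-f(B)\|\le C_f\|A-B\|$ for self-adjoint $A,B$ by Fourier inversion. Choose polynomials $f_n$ of degree at most $n$ which are within $O(n^{-\infty})$ of $f$ on a fixed interval containing all the spectra. Since $f(H)=0$,
\[
f_n(h_n)=f(h)+O(n^{-\infty}),\qquad f_n(H_n)=O(n^{-\infty}).
\]
The entry $f_n(h_n)_{xy}$ is zero if $|x-y|>n^2$, and equals $f_n(H_n)_{xy}$ if $d(y)>n^2+n+R$. So $f(h)_{xy}=O(n^{-\infty})$ whenever $\rho>2n^2+n+R+1$.
\end{proof}

The current can be measured in two ways. The first is across a cut. A \emph{switch} is a bounded real function $\chi$ on $S$ such that $|y|=O(1+d(y))$ on the support of $\chi-\Pi$. For example, bend $\Lambda$ in a bounded region so that it crosses the boundary at any chosen place, and take the indicator function of the side of $F_1$. For carriers of charge $-1$ with the normalised energy distribution $-\varphi'$, the current across the cut, in units of the conductance quantum, is
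\[
J(\chi)=2\pi\Tr\bigl(\varphi'(h)\,\im[h,\chi]\bigr).
\]

The second way is per unit length of a face. Let $Q_j(x)$ be the component of $x$ in the direction of $F_j$, and put $\Pi_1=\Pi$, $\Pi_2=\Pi^\perp$. With $\Theta_{j,L}=\Pi_j1_{[0,L]}(Q_j)$, define
\[
\tau_j(a)=\lim_{L\to\infty}\tfrac1L\Tr(\Theta_{j,L}\,a)
\]
when the limit exists. In the setting of Section \ref{sec:rational}, $\tau_j$ vanishes on finite-rank operators and $\tau_j(V_\gamma P_{l,m})=\delta_{jl}\delta_{\gamma,0}/|a_j|$ for $m\ge0$. So it is the face trace of \cite{Thiang}, and $\tau_j((u^*-1)[Q_j,u])$ is the cyclic cocycle pairing $\langle[\xi_j],[u]\rangle$ by which the current is expressed there.

\begin{theorem}\label{thm:current}
For every switch $\chi$ we have $J(\chi)=k$. For $j=1,2$,
\[
\tau_j\bigl((u^*-1)[Q_j,u]\bigr)=2\pi\,\tau_j\bigl(\varphi'(h)\,\im[h,Q_j]\bigr)=(-1)^{j+1}k.
\]
\end{theorem}

\begin{proof}
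By Lemma \ref{lem:decay}, $u-1$ and $\varphi'(h)$ are localised. Put $\eta=\chi-\Pi$. By Eq.\ \eqref{eqn:transverse}, $|y|=O(\rho)$ whenever $\chi(x)\ne\chi(y)$, or $\eta(x)\ne0$, or $\eta(y)\neq0$. Hence for localised $a$ the operators $[\chi,a]$, $a[\chi,h]$, $\eta a$ and $a\eta$ have absolutely summable entries, and are trace class.

\emph{Moving the cut.} By cyclicity, $\Tr(u^*[\eta,u-1])=\Tr[\eta,1-u^*]$, which is zero because the diagonal entries vanish. So Eqs.\ \eqref{eqn:flow} and \eqref{eqn:u} give
\begin{equation}\label{eqn:cut}
\Tr(u^*[\chi,u])=k.
\end{equation}

\emph{Chain rule.} For $g\in C_c^\infty(b,c)$ the operator $g(h)[\chi,h]$ is trace class, and for smooth $f$,
\[
\Tr\bigl(g(h)[\chi,f(h)]\bigr)=\Tr\bigl((gf')(h)[\chi,h]\bigr).
\]
This follows from Duhamel's formula and cyclicity when $f(\lambda)=e^{\im\omega\lambda}$, and in general by Fourier inversion. Take $f=e^{-2\pi\im\varphi}$ and $g=g_n\bar f$, where $0\le g_n\in C_c^\infty(b,c)$ increase to $1_{(b,c)}$. Then $g_n(h)$ tends strongly to $G=1_{(b,c)}(h)$, and in the limit $\Tr(Gu^*[\chi,u])=J(\chi)$. The factor $G$ can be dropped: $u$ is the identity on the range of $1-G$, so the compression of $u^*\chi u-\chi$ to that range is zero. Thus $J(\chi)=k$.

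\emph{Averaging along a face.} On the range of $\Pi_j$, the function $d$ is the distance to $F_j$, so $Q_j(y)\le L$ implies $|y|\le L+d(y)$ there. Put $q_L=\Pi_j\min(\max(Q_j,0),L)$. Then $q_L/L$ is a switch if $j=1$, and $1-q_L/L$ is a switch if $j=2$. Let $(a,B)$ be either $(u^*-1,\,u)$ or $(-2\pi\im\varphi'(h),\,h)$. The previous two steps, together with $\Tr[\chi,u]=0$, give
\[
\Tr(a[q_L,B])=(-1)^{j+1}kL.
\]
Both this trace and $\Tr(\Theta_{j,L}\,a[Q_j,B])$ are sums of $\operatorname{tr}(a_{yx}B_{xy})$ over $x,y\in S$, with respective weights
\[
q_L(x)-q_L(y)\qquad\text{and}\qquad\Theta_{j,L}(y)\bigl(Q_j(x)-Q_j(y)\bigr).
\]
The weights agree unless $x$ and $y$ lie on opposite sides of $\Lambda$, or both lie on the side of $F_j$ with $Q_j(y)$ within $|x-y|$ of $0$ or $L$. In either case, using Eq.\ \eqref{eqn:transverse} for the first, both weights are $O(\rho)$ and $y$ is within $O(\rho)$ of an endpoint of the segment $F_j\cap\{Q_j\le L\}$. The constants do not depend on $L$. Since $a$ is localised, the two traces differ by a quantity bounded in $L$. Divide by $L$ and let $L\to\infty$.
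\end{proof}

\begin{remark}
The first and last steps apply to $w$ in place of $u$, and give $\langle[\xi_j],[w]\rangle=(-1)^{j+1}$. So the identity $\langle[\xi_j],\Exp[P_-]\rangle=(-1)^{j+1}k$ of \cite{Thiang}, as a statement about $K$-theory classes, needs no decay assumption on $H$ or $\tilde H$.
\end{remark}

\section{Further generalisations}\label{sec:further}

\subsection{Irrational slopes, concave corners and other shapes}

Theorems \ref{thm:exp}, \ref{thm:gap} and \ref{thm:current} already include the irrational slopes and concave corners outlined in \cite[\S5]{Thiang}, with an explicit $w$ and with quantised currents. The $K$-groups quoted there for these cases are not needed, and we do not recompute them.

In fact $\Exp[\bott]=[w]$ for every $S\subset\ZZ^2$ which contains the lattice points of arbitrarily large discs. This is all that the construction of $\pi$ and Lemma \ref{lem:trivial} use. In the proof of Theorem \ref{thm:exp}, take $S'$ to be a half-plane; it alone forces $n=1$.

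\subsection{Magnetic translations}

Replace the $U_\gamma$ by magnetic translations of flux $\theta$, normalised so that $U_{-\gamma}=U_\gamma^*$; compare \cite[\S5.3]{Thiang} and \cite{Polo}. In Lemma \ref{lem:SES} we conjugate by the dual magnetic translations, which commute with the $U_\gamma$, and each difference acquires a relative phase. We still have $r^4=s^2=1$. Now $t^4=e^{\pm2\pi\im\theta}p+(1-p)$, so $t$ still has finite spectrum. The operator $w$ is the same permutation up to phases, so its flow is still $1$. Finally, $K_0$ of the noncommutative torus modulo $\ZZ[1]$ is infinite cyclic \cite{PV}. With a generator of this quotient in place of $[\bott]$, the proofs of Theorems \ref{thm:exp}, \ref{thm:gap} and \ref{thm:current} apply unchanged.

\end{document}
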